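\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Glauber Dynamics for Independent Sets in Hypergraphs:\\
Degree Bounds of Optimal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Glauber dynamics for independent sets in a hypergraph with $n$
vertices, maximum degree $\Delta$ and minimum edge size $m$. For linear
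hypergraphs we prove rapid mixing whenever
$\Delta\leq(1-\frac{2}{m-1})2^{m-1}$. This improves the best previous bound by
a factor of order $m^2$ and passes the tree uniqueness threshold by a factor of
order $m$. For large $m$ it is within a factor $2.94$ of the point where
approximate counting is NP-hard. The method extends to hypergraphs of small
codegree. For arbitrary hypergraphs and every fugacity $\lambda$, we prove
mixing in time $O(n\log n)$ when $\Delta<c_\lambda(1+1/\lambda)^{m/2}$, with
an explicit $c_\lambda$. For each fixed fugacity, our results determine the
largest tractable degree up to a constant factor, both for linear and for
arbitrary hypergraphs.
\end{abstract}

\section{Introduction}

How large can the maximum degree $\Delta$ of a hypergraph be, in terms of its
minimum edge size $m$, if the Glauber dynamics on its independent sets is to
mix rapidly? Bordewich, Dyer and Karpinski~\cite{BDK05} used path coupling
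with stopping times to show that the mixing time at fugacity $\lambda$ is
$O(n\log n)$ if $m\geq 2\lambda\Delta+1$. For $\lambda=1$ they later weakened
the condition to $m\geq\Delta+2$~\cite{BDK06}.

The strongest results known to us for $\lambda=1$ are those of Hermon, Sly and
Zhang~\cite{HSZ19}. They proved $O(n\log n)$ mixing for $m$-uniform
hypergraphs with $\Delta\leq c2^{m/2}$, for an unspecified constant $c$. This
has the right order, since Bez\'akov\'a, Galanis, Goldberg, Guo and
\v{S}tefankovi\v{c}~\cite{BGGGS19} showed that approximate counting is hard
for $\Delta\geq5\cdot2^{m/2}$. The hard instances have edges with very large
intersections. For \emph{linear} hypergraphs, in which two edges share at most
one vertex, the right order has remained open. Rapid mixing is proved
in~\cite{HSZ19} for $\Delta\leq c2^m/m^2$, and Qiu, Wang and
Zhang~\cite{QWZ22} gave a perfect sampler in a range of the same order.
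Uniqueness of the Gibbs measure on the hypertree fails at a degree of order
$2^m/m$~\cite{BGGGS19}, an order reached in~\cite{HSZ19} only for locally
tree-like hypergraphs. Hardness is known for $\Delta>5\cdot2^{m-1}$, by a
result of Qiu and Wang~\cite{QW22}.

Our main result, Theorem~\ref{linear}, closes this gap up to a constant
factor. It shows that the Glauber dynamics on a linear hypergraph has spectral
gap $\Omega(1/n)$, and so mixing time $O(n^2)$, provided that
\[
\Delta\ \leq\ \Big(1-\frac{2\lambda}{m-1}\Big)\Big(1+\frac1\lambda\Big)^{m-1}.
\]
Thus the threshold for $\lambda=1$ has order $2^m$, and for large $m$ every
linear hypergraph mixes rapidly well beyond tree uniqueness. Linearity can be
relaxed. In Theorem~\ref{codegree} we allow a pair of vertices to lie in up to
$d\leq cm^{3/2}$ edges, at the cost of a factor of order $d$ in the degree.

We then turn to arbitrary hypergraphs, the setting of~\cite{BDK05}. For
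general $\lambda$, the bounds known to us lose a power of $m$. Liu, Wang, Yin
and Yu~\cite{LWYY24} treat a systematic scan for $\Delta$ up to order
$(1+1/\lambda)^{m/2}/m^2$. The recent counting and sampling local
lemmas~\cite{JMP26,LWYZZ26} reach order $(1+1/\lambda)^{m/2}/m$, using
different algorithms. In Theorem~\ref{general} we prove that the Glauber
dynamics mixes in time $O(n\log n)$ if $\Delta<c_\lambda(1+1/\lambda)^{m/2}$.
The edges may have different sizes, and $c_\lambda$ is explicit and tends to
$1$ as $\lambda\to0$. For $\lambda=1$ the proof gives the condition
$\Delta\leq2^{m/2}/13$, an explicit form of the result of~\cite{HSZ19}. The
same method gives $O(n\log n)$ mixing for uniform linear hypergraphs with
$\Delta\leq2^m/(5m)$ and $m$ large (Theorem~\ref{linearfast}). We do not
determine the sharp constants, and Section~\ref{sec:conc} states what remains
open.

Section~\ref{sec:intuit} defines the chain and explains the two methods.
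Section~\ref{sec:gap} reduces the spectral gap of a linear hypergraph to that
of one edge. We compute the latter in Section~\ref{sec:linear}, where we also
treat small codegree. The coupling arguments are in
Section~\ref{sec:general}, and the hardness bounds in Section~\ref{sec:hard}.

\subsection{Intuition}\label{sec:intuit}

Throughout, $\CH=(\CV,\CE)$ has $n$ vertices, each in at most $\Delta$ edges,
and every edge has size at least $m\geq2$. We write $\Omega$ for the family of
\emph{independent} sets, those which contain no edge, and we identify sets
with their indicator vectors. Given $\lambda>0$, put
\[
p=\frac{\lambda}{1+\lambda},\qquad q=\frac1{1+\lambda}.
\]
A step of the \emph{Glauber dynamics} $\M(\CH)$ picks a uniformly random
vertex, and proposes to delete it with probability $q$ and to insert it with
probability $p$. The proposal is carried out unless the result would contain
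an edge. The stationary probability of $I\in\Omega$ is
$\lambda^{|I|}/Z_\CH(\lambda)$, where $Z_\CH(\lambda)$ is the partition
function. Constants in our bounds on gap and mixing time may depend on
$\lambda$, $m$ and $\Delta$.

Two vertices of an edge $e$ interact only when they are its only unoccupied
vertices. This is rare, and when it happens all pairs are about equally
likely. If a test function depends on vertex $v$ with coefficient $a_v$, the
edge therefore contributes a small multiple of
\[
\sum_{u\neq v\in e}a_ua_v\ =\ \Big(\sum_{v\in e}a_v\Big)^2-\sum_{v\in e}a_v^2
\ \geq\ -\sum_{v\in e}a_v^2 .
\]
Coupling arguments and the tree recursion see only the absolute value of this
expression, which may be $|e|-1$ times larger. The spectral gap needs only the
lower bound. This is the reason that tree uniqueness is no barrier.

When edges overlap heavily we use coupling instead. A disagreement can be
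traced back to time $0$ through a sequence of edges, each fully occupied in a
dominating process. We shorten the sequence until any one period of occupation
of a vertex serves at most two of its edges. Each edge then costs about
$p^{m/2}$, and can be chosen in about $\Delta$ ways.

\section{A spectral gap from single edges}\label{sec:gap}

Let $\pi(I)=p^{|I|}q^{n-|I|}$, and for $f,g:\Omega\to\mathbb{R}$ let
$\ip fg=\sum_{I\in\Omega}\pi(I)f(I)g(I)$. Let $\Pi_vf$ be $f$ minus its
conditional expectation, in the stationary distribution, given the state of
all vertices other than $v$. Then $\Pi_v$ is an orthogonal projection. With
$L=\sum_v\Pi_v$, the transition matrix of $\M(\CH)$ is $\mathrm{Id}-L/n$. Sums
over $u\neq v$ will always be over ordered pairs.

\begin{lem}\label{square}
Suppose that $\alpha<1$ and that, for all $f$,
\begin{equation}\label{eq:cross}
\sum_{u\neq v}\ip{\Pi_uf}{\Pi_vf}\ \geq\ -\alpha\ip f{Lf}.
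\end{equation}
Then $\M(\CH)$ has spectral gap at least $(1-\alpha)/n$, and its mixing time
satisfies
\[
\tau(\eps)\ \leq\ \Big\lceil\frac{n}{1-\alpha}
\Big(n\ln\frac1{pq}+\ln\frac1\eps\Big)\Big\rceil .
\]
\end{lem}
\begin{proof}
Since $\Pi_v^2=\Pi_v$, the hypothesis says that
$\ip{Lf}{Lf}\geq(1-\alpha)\ip f{Lf}$. So every nonzero eigenvalue of $L$ is at
least $1-\alpha$. The chain is irreducible and reversible. Its transition
matrix is an average of projections, so it has no negative eigenvalue. Every
state has stationary probability at least $(pq)^n$, and the usual spectral
bound~\cite[Chapter~12]{LP17} applies.
\end{proof}

\begin{thm}\label{local}
Let $\CH$ be linear and let $\eta\geq0$. Suppose that, for each $e\in\CE$, the
operator $L$ of the one-edge hypergraph $(e,\{e\})$ has no eigenvalue in
$(0,1-\eta)$. Then \eqref{eq:cross} holds for $\CH$ with $\alpha=\Delta\eta$.
\end{thm}
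\begin{proof}
If no edge contains both $u$ and $v$, these vertices are conditionally
independent given the others. Then $\Pi_u$ and $\Pi_v$ commute, and
$\ip{\Pi_uf}{\Pi_vf}=\|\Pi_u\Pi_vf\|^2\geq0$.

For $e\in\CE$ let $L_e=\sum_{v\in e}\Pi_v$. This operator is block diagonal,
with one block for each independent configuration outside $e$. Fix such a
configuration. Every other edge meets $e$ in at most one vertex, so the only
effect of the other edges is to force some set $B\subseteq e$ to be
unoccupied. If $B=\emptyset$, the block is the operator of $(e,\{e\})$. If
$B\neq\emptyset$, all subsets of $e\setminus B$ are allowed. The block is then
a sum of commuting projections, and has integer eigenvalues. Hence $L_e$ has
no eigenvalue in $(0,1-\eta)$, and
\[
\sum_{u\neq v\in e}\ip{\Pi_uf}{\Pi_vf}\ =\ \ip f{(L_e^2-L_e)f}\ \geq\
-\eta\ip f{L_ef}.
\]
Now sum over $e$. Each pair lies in at most one edge, and
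$\sum_e\ip f{L_ef}\leq\Delta\ip f{Lf}$.
\end{proof}

\begin{rem}
Squaring a sum of projections and collecting the terms into small subsystems
is the method of Knabe~\cite{K88}. For Markov chains see Boudou, Caputo,
Dai~Pra and Posta~\cite{BCDP06} and Caputo~\cite{C08}, and for recent
applications to spin systems on graphs see~\cite{CL26,LO26}. There is also a
general criterion for downward closed families~\cite{CCCYZ25}, derived by
squaring in~\cite{GJMPPS26}. It must be checked at every configuration, and a
configuration of a linear hypergraph can leave behind an arbitrary graph of
degree $\Delta$. So in the worst case it gains nothing from large $m$. We gain
by keeping the nonnegative terms which that derivation discards.
\end{rem}

\section{Linear hypergraphs}\label{sec:linear}

For $k\geq2$, let $\eta_k$ be the positive root $\eta$ of
\begin{equation}\label{eq:eta}
p\,\E\Big[\frac1{\eta+Z}\Big]=1,\qquad Z\sim\mathrm{Bin}(k-2,q).
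\end{equation}
The left side decreases from $\infty$ to $0$ as $\eta$ increases, so the root
exists and is unique. The left side also decreases with $k$, and hence so does
$\eta_k$.

\begin{thm}\label{linear}
Let $\CH$ be linear, with $\Delta\eta_m<1$. Then $\M(\CH)$ has spectral gap at
least $(1-\Delta\eta_m)/n$ and mixing time $O(n^2)$. The hypothesis holds
whenever
\[
\Delta\ \leq\ \Big(1-\frac{2\lambda}{m-1}\Big)\,p^{-(m-1)}.
\]
\end{thm}

In view of Theorem~\ref{local}, our task is to study the chain on one edge.

\subsection{The process on one edge}\label{sec:edge}

We need two simple facts. First, suppose that an operator commutes with the
permutations of a set $K$ of coordinates. Then each of its eigenspaces
contains a nonzero function which is either symmetric in $K$, or changes sign
under some transposition in $K$. Indeed, if an eigenfunction $f$ is not fixed
by the transposition $\sigma$, we may take $f-f\circ\sigma$. A function which
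changes sign when coordinates $1$ and $2$ are exchanged has the form
$(x_1-x_2)g$, where $g$ depends only on the other coordinates.

Second, give $\{0,1\}^r$ the product measure in which each coordinate is $1$
with probability $p$. The functions $\chi_S(y)=\prod_{w\in S}(y_w-p)/\sqrt{pq}$
form an orthonormal basis. If $L_0$ is the operator $L$ for $r$ vertices and
no edges, then $L_0\chi_S=|S|\chi_S$. Let $\mathbf S$ be a random set which
contains each coordinate independently with probability $q$, and let $\one$ be
the all-ones vector. Then $p^r\chi_S(\one)^2=\Pr(\mathbf S=S)$. So, for
$g=\sum_S\hat g_S\chi_S$, any function $h$ and any positive numbers $b_j$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
p^r\Big(\sum_Sh(S)\hat g_S\chi_S(\one)\Big)^2\ \leq\
\E\Big[\frac{h(\mathbf S)^2}{b_{|\mathbf S|}}\Big]\sum_Sb_{|S|}\hat g_S^2 .
\end{equation}

\begin{lem}\label{edge}
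For the hypergraph consisting of one edge of size $k\geq2$, every nonzero
eigenvalue $\gamma$ of $L$ satisfies $\gamma\geq1-\eta_k$.
\end{lem}
\begin{proof}
Suppose first that $\gamma$ has a symmetric eigenfunction $f$. Regard $f$ as a
function of the number $z\in\{1,\ldots,k\}$ of unoccupied vertices. Put
$\psi_z=f(z+1)-f(z)$ for $1\leq z<k$, and $\psi_0=\psi_k=0$. Then
$Lf(z)=zp\psi_{z-1}-(k-z)q\psi_z$, so for $1\leq z<k$,
\[
\gamma\psi_z=\big((z+1)p+(k-z)q\big)\psi_z-zp\psi_{z-1}-(k-z-1)q\psi_{z+1}.
\]
Since $f$ is not constant, $\max_z|\psi_z|>0$. At a maximising $z$ this
equation gives $\gamma\geq p+q=1$.

Otherwise $\gamma$ has an eigenfunction $f=(x_1-x_2)g(y)$. Here $y$ ranges
over the whole of $\{0,1\}^{k-2}$, since a state with $x_1\neq x_2$ is always
independent. At $x_1=1$, $x_2=0$ we have $\Pi_1f=qg$. We also have
$\Pi_2f=pg$, except at $y=\one$, where vertex $2$ cannot be inserted and
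$\Pi_2f=0$. The other coordinates are unconstrained. Thus $\gamma g=g+L_0g$,
except that $pg(\one)$ is subtracted at $y=\one$. Taking the inner product
with $g$,
\[
\gamma\|g\|^2\ =\ \sum_S(1+|S|)\hat g_S^2-p\cdot p^{k-2}g(\one)^2 .
\]
By \eqref{eq:eta} and \eqref{eq:cs}, with $h=1$ and $b_j=\eta_k+j$, the
subtracted term is at most $\sum_S(\eta_k+|S|)\hat g_S^2$. Hence
$\gamma\geq1-\eta_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
As $\eta_k\leq\eta_m$ for $k\geq m$, the first assertion follows from
Lemma~\ref{edge}, Theorem~\ref{local} and Lemma~\ref{square}. For the second,
let $Z\sim\mathrm{Bin}(m-2,q)$, so that
$\E[1/(Z+1)]=(1-p^{m-1})/((m-1)q)$. Using $1/Z\leq2/(Z+1)$ for $Z\geq1$,
\[
p\,\E\Big[\frac1{1/\Delta+Z}\Big]\ <\ \Delta p^{m-1}+\frac{2\lambda}{m-1}\
\leq\ 1 .
\]
Therefore $\eta_m<1/\Delta$.
\end{proof}

\begin{rem}
The condition $\Delta\eta_m<1$ is useful for small edges too. With $\lambda=1$
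it allows $\Delta\leq11$ for $m=5$, $\Delta\leq23$ for $m=6$, and
$\Delta\leq436$ for $m=10$.
\end{rem}

\begin{rem}\label{fpras}
All the classes of hypergraphs in this paper are closed under removing a
vertex $v$ together with its edges. The ratio
$Z_{\CH-v}(\lambda)/Z_\CH(\lambda)$ is the probability that $v$ is unoccupied,
which is at least $q$. So each of our mixing results yields an \emph{fpras}
for $Z_\CH(\lambda)$, by the standard reduction of counting to
sampling~\cite{J03}.
\end{rem}

\subsection{Small codegree}

We say that $\CH$ has \emph{codegree} at most $d$ if no two vertices lie
together in more than $d$ edges, where $d\geq1$.

\begin{thm}\label{codegree}
For each $\lambda>0$ there is $c>0$ with the following property. If $\CH$ has
codegree at most $d$, where $d\leq cm^{3/2}$ and $d\Delta\leq cp^{-m}$, then
$\M(\CH)$ has spectral gap at least $1/(2n)$ and mixing time $O(n^2)$.
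\end{thm}
\begin{proof}
We verify \eqref{eq:cross} with $\alpha=\frac12$. For $v\notin I$ write
$I+v=I\cup\{v\}$ and $\nabla_vf(I)=f(I+v)-f(I)$. Then $\ip f{Lf}$ is the sum
$\mathsf D$ of the terms $p\,\pi(I)(\nabla_vf(I))^2$ with $I+v\in\Omega$. The
configuration $I$ outside $\{u,v\}$ contributes to $\ip{\Pi_uf}{\Pi_vf}$ the
amount
\[
\begin{cases}
p^2\pi(I)\,(\nabla_u\nabla_vf(I))^2&\text{if }I+u+v\in\Omega,\\
p^2\pi(I)\,\nabla_uf(I)\nabla_vf(I)&\text{if }I+u,\ I+v\in\Omega
\text{ but }I+u+v\notin\Omega,
\end{cases}
\]
and otherwise nothing. Let $\mathsf A$ and $\mathsf C$ be the sums of all terms
of the first and second kinds. We must show that
$\mathsf C+\mathsf A+\frac12\mathsf D\geq0$.

For $J\notin\Omega$, let $K=K(J)$ be the intersection of the edges contained
in $J$. The terms of $\mathsf C$ with $I+u+v=J$ correspond to the pairs
$u\neq v\in K$. Call their sum $\mathsf C_J$. For each $J$ with $|K|\geq2$,
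choose an edge $e\subseteq J$ and put
\[
\Omega_J=\{I:\ J\setminus e\subseteq I\subseteq J,\ K\not\subseteq I\}\
\subseteq\ \Omega .
\]
Let $\mathsf D_J$ and $\mathsf A_J$ consist of those terms of $\mathsf D$ and
$\mathsf A$ which involve only sets in $\Omega_J$. For such a term $e$ contains
$v$, or both $u$ and $v$, and $J=I\cup e$. Hence
$\sum_J\mathsf D_J\leq\Delta\mathsf D$ and $\sum_J\mathsf A_J\leq d\mathsf A$.
It therefore suffices to prove, for each such $J$, that
\begin{equation}\label{eq:localform}
\mathsf C_J+\frac{\mathsf A_J}{d}+\frac{\mathsf D_J}{2\Delta}\ \geq\ 0 .
\end{equation}

This quadratic form is invariant under permutations of $K$. If $f$ is
symmetric in $K$, each term of $\mathsf C_J$ is nonnegative. So, by the first
fact in Section~\ref{sec:edge}, we may assume that $f=(x_1-x_2)g$. Here
$1,2\in K$, and $g$ is a function on $\{0,1\}^r$ with $r=|e|-2$. Rescale $\pi$
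to be the product probability measure on $\{0,1\}^e$.

In $\mathsf D_J$ keep only the terms in direction $1$ with $x_2=0$, and in
direction $2$ with $x_1=0$. They total $2pq^2\sum_S\hat g_S^2$. The
corresponding terms of $\mathsf A_J$, in directions $\{1,w\}$ and $\{2,w\}$
with $w\notin\{1,2\}$, total $4pq^2\sum_S|S|\hat g_S^2$. The terms of
$\mathsf A_J$ with neither direction in $\{1,2\}$ total
$2pq\sum_S|S|(|S|-1)\hat g_S^2$. Thus
\[
\frac{\mathsf A_J}{d}+\frac{\mathsf D_J}{2\Delta}\ \geq\ 2pq^2N,
\qquad\text{where}\quad N=\sum_Sb_{|S|}\hat g_S^2,\quad
b_j=\frac1{2\Delta}+\frac{j^2}{d}.
\]
Let $K'=K\setminus\{1,2\}$ and $\kappa=|K'|$. Let $g_0=g(\one)$, let $g_w$ be
the value of $g$ when $w$ alone is unoccupied, and let $\bar g$ be the mean of
$g_w$ over $w\in K'$. If $\kappa=0$, all terms below which involve $K'$ are
omitted. Evaluating the pairs $\{1,2\}$, $\{1,w\}$ and $\{2,w\}$, and then
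using convexity,
\[
\mathsf C_J\ =\ 2p^{r+2}q^2\Big(-g_0^2+2\sum_{w\in K'}g_w(g_w-g_0)\Big)\ \geq\
-2pq^2\cdot p^r\big(g_0^2+2\kappa|\bar g|\,|g_0-\bar g|\big).
\]
Vacating a coordinate $w\in S$ multiplies $\chi_S(\one)$ by $1-1/q$. So we put
$W=|\mathbf S\cap K'|/(q\kappa)$ and $Z=|\mathbf S|$, and apply \eqref{eq:cs}
to each of $g_0$, $\bar g$ and $g_0-\bar g$. This gives
$\mathsf C_J\geq-2pq^2N(U_0+2\kappa\sqrt{U_1U_2})$, where
\[
U_0=\E[1/b_Z],\qquad U_1=\E[(1-W)^2/b_Z],\qquad U_2=\E[W^2/b_Z].
\]

For the rest of this proof, implied constants depend only on $\lambda$. If $c$
is small, then $1\leq cm^{3/2}$ forces $m\geq3$, so $r\geq m/3$. We have
$0\leq W\leq1/q$, $\E[W]=1$ and $\E[(1-W)^2]=\lambda/\kappa$. Split each
expectation into three parts. The event $Z=0$ has probability $p^r$, and on it
$W=0$ and $1/b_Z=2\Delta$. The event $1\leq Z<qr/2$ has probability at most
$\ee^{-qr/8}$ by Chernoff's bound, and on it $1/b_Z\leq d$. On the remaining
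event $1/b_Z\leq4d/(qr)^2$. As $\kappa\leq r$, it follows that
\[
U_0=O\Big(\Delta p^r+\frac d{r^2}\Big),\qquad
U_1=O\Big(\Delta p^r+\frac d{\kappa r^2}\Big),\qquad
U_2=O\Big(\frac d{r^2}\Big).
\]
Hence $U_0=O(c)$ and $\kappa^2U_1U_2=O(d\Delta p^m+d^2/m^3)=O(c)$. For small
$c$ we obtain $U_0+2\kappa\sqrt{U_1U_2}\leq1$, which proves
\eqref{eq:localform}.
\end{proof}

\begin{rem}
For fixed $m$ and $\Delta$, a random $\Delta$-regular $m$-uniform hypergraph
has codegree at most $2$ with high probability. For $\lambda=1$ it therefore
mixes rapidly up to degree of order $2^m$, compared with $2^m/m$
in~\cite{HSZ19}.
\end{rem}

\section{Arbitrary hypergraphs}\label{sec:general}

We now drop all restrictions on the way edges intersect.

\begin{thm}\label{general}
Let $\lambda,m,\Delta$ be fixed, with $\Delta<q(1-\sqrt p\,)^2\,p^{-m/2}$.
Then $\M(\CH)$ has mixing time $O(n\log n)$.
\end{thm}

The plan of dominating the chain by an unconstrained one, tracing a
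disagreement backwards and shortening its path is due to Hermon, Sly and
Zhang~\cite{HSZ19}. We carry it out in terms of the periods of occupation of
single vertices, which reduces the count to one explicit integral.

\subsection{Trails}

We work in continuous time. Each vertex receives deletion proposals at rate
$q$ and insertion proposals at rate $p$, independently. Two copies $X,X'$ of
the chain, with arbitrary fixed initial states, use the same proposals. A
third process $Y$ starts at $Y_0=X_0\cup X'_0$ and carries out every proposal.
Thus $X_t\cup X'_t\subseteq Y_t$ at all times. All three processes are
right-continuous.

A \emph{run} is a vertex together with a maximal time interval during which it
belongs to $Y$. If a vertex is in $X$ at some moment of a run, it stays in $X$
until the run ends, and likewise for $X'$. Let $R_0$ be the set of runs in
progress at time $0$.

A \emph{witness} is a triple $(e,v,s)$ such that $v\in e\in\CE$, the vertex $v$
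receives an insertion proposal at time $s$, and $e\subseteq Y_s$. Given
witnesses $(e_i,v_i,s_i)$, $1\leq i\leq\ell$, let $R_i$ be the set of runs of
the vertices of $e_i$ at time $s_i$, and let $\rho_i\in R_i$ be the run of
$v_i$. The sequence is a \emph{trail} if $0=s_0<s_1<\cdots<s_\ell$ and
$\rho_i\notin R_0\cup\cdots\cup R_{i-1}$ for each $i\geq1$. We allow $\ell=0$.
Every subsequence of a trail is a trail.

\begin{lem}\label{trace}
If $X_T\neq X'_T$, there are a run $\rho_0\in R_0$ and a trail with
$s_\ell\leq T$ such that $\rho_{i-1}\in R_i$ for $1\leq i\leq\ell$, and
$\rho_\ell$ is in progress at time $T$.
\end{lem}
\begin{proof}
Take a vertex $v$ at which the copies disagree at time $T$, and let $s$ be the
time at which this spell of disagreement began. The spell lies within one run
of $v$. If $s=0$, we stop. Otherwise $v$ was absent from both copies just
before $s$, and an insertion at time $s$ succeeded in exactly one. So there is
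an edge $e\ni v$ with $e\setminus\{v\}$ contained in one copy but not in the
other. Then $(e,v,s)$ is a witness, and the copies disagree at time $s$ at
some other vertex of $e$. Repeat the argument with that vertex. The times
decrease strictly and there are almost surely finitely many proposals, so the
process stops.

List the witnesses in order of time. At time $s_j$ every vertex of $e_j$
belongs to at least one copy, as does every vertex of $Y_0$ at time $0$. These
vertices remain there until their runs end. But $v_i$ is in neither copy just
before $s_i$. Hence $\rho_i\notin R_j$ for $j<i$.
\end{proof}

For any trail, put $U_0=A_0=Y_0$. For $i\geq1$, let $B_i$ be the set of
vertices in $U_{i-1}$ with no deletion proposal in $(s_{i-1},s_i]$, and put
\[
F_i=e_i\cap B_i,\qquad A_i=e_i\setminus B_i,\qquad U_i=B_i\cup e_i .
\]
By induction, $U_i$ consists of the vertices whose run at time $s_i$ lies in
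$R_0\cup\cdots\cup R_i$. So $F_i$ consists of the vertices of $e_i$ whose runs
have appeared before, and $A_i$ of those whose runs are new. In particular
$v_i\in A_i$. We call $(e_i,v_i,B_i)_{i\leq\ell}$ the \emph{pattern} of the
trail.

\begin{lem}\label{count}
Let $t_i=s_i-s_{i-1}$. The expected number of trails with a given pattern has
density, with respect to $\mathrm ds_1\cdots\mathrm ds_\ell$, at most
\begin{equation}\label{eq:density}
\prod_{i=1}^\ell p^{|A_i|}\,\ee^{-qt_i|B_i|}
\big(1-\ee^{-qt_i}\big)^{|U_{i-1}\setminus B_i|}.
\end{equation}
\end{lem}
\begin{proof}
By the Mecke formula for Poisson processes~\cite[Theorem~4.4]{LaP17}, the
density is $p^\ell$ times the probability that the pattern occurs when
insertion proposals are added at the points $(v_i,s_i)$. Different vertices
have independent proposals, so we consider one vertex $u$, taking the steps
$i$ in order.

If $u\in U_{i-1}$, reveal its proposals from time $s_{i-1}$ up to its first
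deletion or time $s_i$, whichever is earlier. This decides whether $u\in B_i$,
an event of conditional probability $\ee^{-qt_i}$. If $u$ is deleted, or if
$u\notin Y_0$, reveal nothing more until the next step $j$ with $u\in e_j$,
which may be the current step. Then $u\in A_j$, and we reveal its proposals up
to $s_j$. The vertex was absent from $Y$ at the start of this unrevealed
interval. So, if $u\neq v_j$, it can be in $Y_{s_j}$ only if the interval
contains a proposal and the last one is an insertion. This has conditional
probability at most $p$. Multiplying these estimates gives
\eqref{eq:density}.
\end{proof}

Fix $\alpha\in(0,1)$ and put $\theta=1/(1-\alpha)$. Define the \emph{weight}
of step $i$ to be the $i$th factor of \eqref{eq:density}, multiplied by
$\ee^{\alpha qt_i}$ and integrated over $t_i>0$. The weight of a pattern is the
product of the weights of its steps.

Fix the first $i-1$ steps, a set $A\subseteq U_{i-1}$ and an edge $e$, and let
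$1\leq j\leq M=|e\cap A|$. Sum over all choices of $v_i$ and $B_i$ with
$e_i=e$, $F_i\subseteq A$ and $|F_i|=j$. Their total weight is at most
\begin{align}
(|e|-j)p^{|e|-j}\binom Mj\int_0^\infty\ee^{-(j-\alpha)qt}
(1-\ee^{-qt})^{M-j}\,\mathrm dt\
&=\ \frac{(|e|-j)p^{|e|-j}}{qj}\prod_{k=j}^M\frac k{k-\alpha}\notag\\
&\leq\ \frac{(|e|-j)p^{|e|-j}}{qj}\,\theta^{M-j+1}.\label{eq:step}
\end{align}

We say that a trail \emph{reaches} $T$ if $s_\ell\leq T$ and some vertex of
$A_\ell$ has no deletion proposal in $(s_\ell,T]$.

\begin{lem}\label{finish}
Let $\CP$ be a family of patterns such that, whenever $X_T\neq X'_T$, some
trail with pattern in $\CP$ reaches $T$. Suppose that the sum over $\CP$ of
$|A_\ell|$ times the weight is $O(n)$, uniformly in the initial states, for
some $\alpha$ independent of $n$. Then $\M(\CH)$ has mixing time $O(n\log n)$.
\end{lem}
\begin{proof}
Given the proposals up to time $s_\ell\leq T$, a trail reaches $T$ with
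probability at most $|A_\ell|\ee^{-\alpha q(T-s_\ell)}$. So Lemma~\ref{count}
gives $\Pr(X_T\neq X'_T)=O(n\ee^{-\alpha qT})$. The number of proposals up to
time $T$ is independent of the coupled discrete chains, and is at most $2nT$
with probability at least $\frac12$. Copies which have met stay together.
Hence the discrete chains differ after $\lceil2nT\rceil$ steps with
probability $O(n\ee^{-\alpha qT})$. Take $T$ to be a large multiple of
$\log n$.
\end{proof}

\subsection{The total weight of the short trails}

We need one elementary estimate.

\begin{lem}\label{sum}
If $0<y<1$ and $1\leq M\leq a$ are integers, then
$\displaystyle\frac{a^2}{M}\sum_{j=1}^M\frac{y^{a-j}}j\leq\frac1{(1-y)^2}$.
\end{lem}
\begin{proof}
The sequence $y^{-j}/j$ is log-convex, so it first decreases and then
increases. The same is therefore true of its running averages, and it suffices
to check $M=1$ and $M=a$. For $M=1$, the inequality of arithmetic and
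geometric means gives $ay^{(a-1)/2}\leq\sum_{t<a}y^t\leq1/(1-y)$. For $M=a$,
the left side is $\sum_{t<a}\frac a{a-t}y^t\leq\sum_{t\geq0}(1+t)y^t=(1-y)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Suppose $X_T\neq X'_T$, and select a subsequence of the trail in
Lemma~\ref{trace} as follows. Start at index $0$. At index $i$, stop if some
run of $R_i$ is in progress at time $T$. Otherwise move to the largest $j$
with $R_j\cap R_i\neq\emptyset$, which exceeds $i$ because
$\rho_i\in R_{i+1}$. Among the selected sets of runs, consecutive ones
intersect and all other pairs are disjoint. The run which made us stop is new,
since otherwise we would have stopped earlier. So the selected trail reaches
$T$. After renumbering, its pattern belongs to the family $\CP$ defined by
\[
\emptyset\neq F_i\subseteq A_{i-1}\qquad(1\leq i\leq\ell).
\]

Let $x=\sqrt p$ and $y=\theta x$. By hypothesis, we can choose $\alpha$ so
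small that $y<1$ and
\[
\beta\ =\ \frac{\theta\Delta x^m}{q(1-y)^2}\ <\ 1 .
\]
For $a\geq1$ put $\phi(a)=x^{-a}/a$, so that $ap^a\phi(a)=x^a$. Let $\Phi_\ell$
be the sum of $\phi(|A_\ell|)$ times the weight, over the patterns in $\CP$ of
length $\ell\geq1$.

Fix such a pattern, and put $a=|A_\ell|$ and $M_e=|e\cap A_\ell|$. Then
$\sum_eM_e\leq a\Delta$. By \eqref{eq:step} and Lemma~\ref{sum}, the sum over
all permitted next steps of $\phi(|A_{\ell+1}|)$ times the weight of the step
is at most
\[
\sum_e\sum_{j=1}^{M_e}\frac{x^{m-j}\theta^{a-j+1}}{qj}\ =\
\frac{\theta x^{m-a}}q\sum_e\sum_{j=1}^{M_e}\frac{y^{a-j}}j\ \leq\
\frac{\theta x^{m-a}}{q}\cdot\frac{a\Delta}{a^2(1-y)^2}\ =\ \beta\phi(a).
\]
Thus $\Phi_{\ell+1}\leq\beta\Phi_\ell$. Also, by \eqref{eq:step},
\[
\Phi_1\ \leq\ \frac\theta q\sum_e\sum_{j\leq|e|}y^{|e|-j}\ \leq\
\frac{\theta n\Delta}{q(1-y)}.
\]
The ratio $a/\phi(a)=a^2x^a$ is bounded, and the empty pattern contributes at
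most $n$. So the sum in Lemma~\ref{finish} is $O(n)$.
\end{proof}

\begin{rem}\label{thirteen}
For $\lambda=1$ the theorem covers $\Delta\leq2^{m/2}/24$, and a numerical
check does a little better. If $y$ is close enough to $2^{-1/2}$, the right
side of Lemma~\ref{sum} can be replaced by $6.4$. Indeed $a^2y^{a-1}$ is then
largest at $a=6$, where it is below $6.4$. The value $\sigma_a$ of the left
side at $M=a$ satisfies $\sigma_1=1$ and
$\sigma_a=1+\frac a{a-1}y\sigma_{a-1}$. This gives $\sigma_a<5.2$ for
$a\leq6$, and $\sigma_a<6.4$ for $a\geq7$ by induction. Hence
$\Delta\leq2^{m/2}/13$ suffices.
\end{rem}

\subsection{Linear hypergraphs again}

In shortening the trail we forgot that each edge contains the previous vertex
$v_i$. For linear hypergraphs this loses a factor $m$ at every step. We recover
it by taking shortcuts only occasionally. Blocks are used in a similar spirit,
for colourings, by Feng, Guo and Wang~\cite{FGW22}.

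\begin{thm}\label{linearfast}
For all $\lambda>0$ and $\delta\in(0,1)$ there is $m_0$ such that the following
holds for fixed $m\geq m_0$. If $\CH$ is linear and $m$-uniform, and
$\Delta\leq(1-\delta)q\,p^{-(m-1)}/m$, then $\M(\CH)$ has mixing time
$O(n\log n)$.
\end{thm}
\begin{proof}
Let $h=\lceil\sqrt m\,\rceil$. We select indices of the trail in
Lemma~\ref{trace} in blocks, beginning with the block $\{0\}$. Each later block
consists of $h$ consecutive indices. Its first index, the \emph{leader}, is the
largest $j$ for which $R_j$ contains a run of the preceding block. We stop,
possibly in the middle of a block, as soon as we select a set $R_i$ with a run
in progress at time $T$. As before, the selected trail reaches $T$.

Its pattern has the following properties, which define $\CP$. Every $F_i$ is
nonempty. At each step after the first, $F_i\subseteq\bigcup\CB$ for a known
family $\CB$ of at most $h$ edges. For a leader, $\CB$ consists of the edges of
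the preceding block. For any other step, $\CB$ consists of the earlier edges of
its own block, and moreover $v_{i-1}\in e_i$.

We bound the total weight of a step by \eqref{eq:step}, with
$A=U_{i-1}\cap\bigcup\CB$. We first ignore the power of $\theta$ and let
$m\to\infty$. There are three kinds of edge $e$.
\begin{enumerate}
\item Each $e\in\CB$ contributes at most
$\sum_{j=1}^{m-1}(m-j)p^{m-j}/(qj)=O(1/m)$. The total is $O(h/m)=o(1)$.
\item By linearity, at most $(hm)^2$ edges $e\notin\CB$ have two or more
vertices in $\bigcup\CB$, and each has at most $h$ such vertices. The total is
at most $(hm)^3p^{m-h}/q=o(1)$.
\item An edge with exactly one vertex in $\bigcup\CB$ contributes at most
$mp^{m-1}/q\leq(1-\delta)/\Delta$. There are at most $hm\Delta$ candidates for
a leader, and at most $\Delta$ for any other step.
\end{enumerate}
Choose $m_0$ large and then, for the given $m$, choose $\alpha$ so that
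$\theta^m$ is close to $1$. A leading step now has total weight at most $2hm$,
and any other step at most $1-\delta/2$. So a complete block after the first
has total weight at most $2hm(1-\delta/2)^{h-1}\leq\frac12$. The first step has
total weight $O(n)$, an incomplete last block contributes a bounded factor,
and $|A_\ell|\leq m$ for $\ell\geq1$. Summing the geometric series, we may
apply Lemma~\ref{finish}.
\end{proof}

\section{Hardness results}\label{sec:hard}

We show here that the degree bounds of Theorems~\ref{linear}
and~\ref{general} have the right order for every $\lambda$. Both constructions
appear in~\cite{BDK05}, and hardness at these orders for $\lambda=1$ is due
to~\cite{BGGGS19,QW22}. We only compute the limiting constants.

For a graph $G=(V,E)$, and for $0<b\leq1$ and $\nu>0$, let
$Z_G(b,\nu)=\sum_{S\subseteq V}\nu^{|S|}(1-b)^{e(S)}$. Here $e(S)$ is the
number of edges inside $S$, and $0^0=1$. We use the following theorem.

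\begin{thm}[Sly and Sun~\cite{SS14}]\label{slysun}
Let $\Delta\geq3$, and suppose that
$F(R)=\nu\big(1-\frac{bR}{1+R}\big)^{\Delta-1}$ satisfies $|F'(R)|>1$ at its
unique positive fixed point. Then there is no \emph{fpras} for $Z_G(b,\nu)$ on
$\Delta$-regular graphs, unless $\mathrm{NP}=\mathrm{RP}$. For $b=1$ the
condition is $\nu>(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$.
\end{thm}

Let $z_0>1$ be the root of $z=1+\lambda\ee^{-z}$, and put
$C_\lambda=pz_0^2/(z_0-1)$. Then $C_1=2.934\ldots$, and $C_\lambda\to\ee$ as
$\lambda\to0$.

\begin{thm}\label{hard}
Fix $\lambda,\delta>0$, and let $m$ be sufficiently large. Unless
$\mathrm{NP}=\mathrm{RP}$, there is no \emph{fpras} for $Z_\CH(\lambda)$ on
either of the following classes:
\begin{enumerate}
\item $m$-uniform linear hypergraphs with degree bound
$\Delta\geq(C_\lambda+\delta)p^{-(m-1)}$;
\item hypergraphs with edges of size at least $m$ and degree bound
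$\Delta\geq(\ee+\delta)p^{-\lceil m/2\rceil}$.
\end{enumerate}
\end{thm}
\begin{proof}
In each case it is enough to treat the least permitted $\Delta$. Let $G$ be
$\Delta$-regular.

For the first class, add $m-2$ new vertices to each edge of $G$. The resulting
hypergraph is linear, and
$Z_\CH(\lambda)=(1+\lambda)^{(m-2)|E|}Z_G(b,\lambda)$ with $b=p^{m-2}$. As
$m\to\infty$, we have $b\to0$ and $(\Delta-1)b\to\gamma=(C_\lambda+\delta)/p$.
Write $r=R/(1+R)$. The fixed point converges to the solution of
$R=\lambda\ee^{-z}$, $z=\gamma r$, and
\[
|F'(R)|\ =\ \frac{(\Delta-1)b\,r(1-r)}{1-br}\ \longrightarrow\
\frac z{1+\lambda\ee^{-z}} .
\]
Now $\gamma=z(1+\ee^z/\lambda)$. This is an increasing function of $z$, whose
value at $z_0$ is $C_\lambda/p$. So $z>z_0$, the limit exceeds $1$, and
Theorem~\ref{slysun} applies.

For the second class, replace each vertex of $G$ by $k=\lceil m/2\rceil$
vertices, and each edge by the union of the two corresponding sets. Then
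$Z_\CH(\lambda)=((1+\lambda)^k-\lambda^k)^{|V|}Z_G(1,\nu)$, where
$\nu=1/(p^{-k}-1)>(\ee+\delta)/\Delta$. The critical value in
Theorem~\ref{slysun} is asymptotic to $\ee/\Delta$, so the theorem applies
again.
\end{proof}

\section{Conclusions}\label{sec:conc}

Suppose that $\mathrm{NP}\neq\mathrm{RP}$ and fix the fugacity. The largest
degree for which the partition function can be approximated then has order
$(1+1/\lambda)^m$ for linear hypergraphs, and $(1+1/\lambda)^{m/2}$ for
arbitrary hypergraphs. The Glauber dynamics attains both orders.

We have not found the exact thresholds. For $\lambda=1$ and large $m$, the
linear threshold lies between $(1-o(1))2^{m-1}$ and $2.94\cdot2^{m-1}$. For
large even $m$, the general threshold lies between $2^{m/2}/13$ and
$(\ee+o(1))2^{m/2}$. We expect the upper bounds to be the truth. A proof would
have to use the fact that edges suppress the occupation of their vertices,
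which both of our arguments ignore.

Two further questions remain. For linear hypergraphs with degree between
orders $2^m/m$ and $2^m$, we prove mixing in time $O(n^2)$, and we do not know
whether $O(n\log n)$ holds. Also, the constant in Theorem~\ref{general} tends
to $0$ as $\lambda\to\infty$. So for arbitrary hypergraphs the condition
$m\geq2\lambda\Delta+1$ of~\cite{BDK05} is still the better one when $\lambda$
is exponentially large in $\Delta$. It would be interesting to prove
Theorem~\ref{general} with a constant independent of $\lambda$.

\end{document}
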